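\documentclass{amsart}
\usepackage{amssymb,mathpartir,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\wf}{\;\mathsf{wf}}
\newcommand{\lam}[3]{\lambda #1{\le}#2.\,#3}
\newcommand{\vc}{\vdash_{\mathsf c}}
\newcommand{\lewf}{\le_{\mathsf{wf}}}
\newcommand{\eqwf}{\equiv_{\mathsf{wf}}}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\ctx}{\mathrel{\widehat{\sqsubseteq}}}
\newcommand{\toe}{\to_{\equiv}}
\newcommand{\tos}{\to_{\le}}
\newcommand{\leA}{\le_{\mathsf A}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{Type safety of pure subtype systems by Howe's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
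\keywords{Subtyping; type safety; applicative similarity; Howe's method}

\begin{document}

\begin{abstract}
Pure subtype systems, introduced by Hutchins (2010), merge terms with
types and replace typing by subtyping. They are not normalising, and
their type safety was left open: Hutchins reduced it to a conjectural
commutation property of two reduction relations. We prove type safety,
together with the inversion principle that he conjectured. The proof
interprets subtyping as applicative similarity in an auxiliary
non-deterministic language, in which an argument remembers the bound
that it was checked against. Soundness of $\beta$-conversion then
becomes a congruence property, which we establish by Howe's method. We
also show that the commutation property, stated for arbitrary terms,
is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In a pure subtype system~\cite{Hut09,Hut10}, there is a single
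syntactic category, and a single relation $s\le t$ does the work of
both typing and subtyping. The bounded abstraction $\lam xau$ serves
at once as a function, a dependent function type, and a bounded type
operator. The resulting calculus has only four constructs, yet it
interprets the pure type system with $\mathsf{Type}:\mathsf{Type}$,
and is therefore not normalising.

This last fact is an obstacle to its metatheory. Type safety rests on
an \emph{inversion} principle: if one abstraction is a subtype of
another, then their bounds are equivalent. A subtyping derivation
between two abstractions may pass, by transitivity, through arbitrary
well-formed terms. In other calculi with higher-order subtyping, one
controls these intermediate terms by normalising them. Here they may
diverge.

Hutchins stated inversion as a conjecture, under the name of
transitivity elimination, and showed that type safety follows from it.
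He proposed to derive it from a second conjecture, that two reduction
relations commute. To our knowledge, both conjectures have remained
open. In this paper, we prove the first one and refute the second.

\subsection{Overview}
Our results are as follows.
\begin{itemize}
\item Hutchins's calculus satisfies inversion, preservation under full
  $\beta$-reduction in arbitrary contexts, and progress
  (Theorem~\ref{thm:main}).
\item His two reduction relations do not commute, and algorithmic
  subtyping is not transitive (Theorem~\ref{thm:counter}). The
  counterexample uses ill-formed terms, which the algorithmic system
  allows.
\item The transitive closure of algorithmic subtyping nevertheless
  satisfies inversion of bounds, even on ill-formed terms
  (Proposition~\ref{prop:alginv}).
\end{itemize}

The idea comes from the study of applicative bisimilarity. Howe's
method~\cite{How96}, as analysed by Hirschowitz and
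Lafont~\cite{HL22}, proves that a coinductive behavioural relation is
preserved by contexts. One closes the relation under contexts and under
composition on the right, and shows that the result is a simulation.
The analysis in~\cite{HL22} makes clear that this depends on the shape
of the evaluation rules: each premise should start from a term built
from the arguments of the head operation and from the results of
earlier premises. Termination plays no role. We design evaluation rules
of this shape for which a subtype simulates its supertypes.
Transitivity then costs nothing, and the difficulty moves to a
congruence property, which is what Howe's method delivers.

\subsection{Related work}
The closest work is by Pasquale and Garc\'ia-P\'erez~\cite{PG26}. They
reformulate the calculus using a stack of pending arguments, and prove
commutation for the new reduction relations. Type safety remains
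conditional in their treatment. Yang and Oliveira~\cite{YO17} prove
safety for a related calculus, in which typing is restored and
type-level computation is controlled by explicit casts. Our theorem is
unconditional and concerns the original declarative system.

Metatheories of higher-order subtyping such
as~\cite{PS97,CG03,SG21} rely on normalisation of types. For dependent
types without subtyping, Coquand and Huber~\cite{CH19} obtain inversion
without normalisation, from a domain model. Our proof is similar in
spirit, but operational.

Several ingredients are borrowed. Applicative similarity is due to
Abramsky~\cite{Abr90}. Our key lemma follows Howe~\cite{How96}, in a
form close to Milner's context lemma~\cite{Mil77}. Forcing an argument
into a type by adding information to it goes back to Scott's types as
closure operators~\cite{Sco76}. Using fixed points to defeat a
conditional rule is in the tradition of Bergstra and
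Klop~\cite{BK86}. The congruence theorem of~\cite{HL22} does not apply
directly, since we need similarity and our rules carry a side
condition, so we give the argument in full.

\subsection{Plan}
In~\S\ref{s:review}, we recall the calculus and state the main theorem.
We explain the proof on an example in~\S\ref{s:example}. We then
introduce a checked variant of the rules (\S\ref{s:checked}), define
similarity and apply Howe's method (\S\ref{s:howe}), and deduce the
main theorem (\S\ref{s:safety}). Commutation is treated
in~\S\ref{s:comm}, and we conclude in~\S\ref{s:conclu}.

\subsection{Notation and preliminaries}
Terms are taken up to renaming of bound variables, which are always
chosen fresh. Capture-avoiding substitution is written $u[s/x]$. We
write $R\,;S$ for relational composition in diagrammatic order. The
\emph{context closure} of a relation on terms is the least relation
that contains it, relates each variable and constant to itself, and is
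closed under the term constructors.

The only external results that we use, in~\S\ref{s:comm}, concern the
pure $\lambda$-calculus~\cite{Bar84}. They are the Church--Rosser
theorem, and the fact that all $\beta$-reducts of a $\lambda I$-term (a
term in which each bound variable occurs in its scope) have the same
free variables.

\section{A brief review of pure subtype systems}\label{s:review}

\subsection{The declarative system}
We recall the calculus of~\cite{Hut10}. All our statements refer to the
rules as displayed here. Terms and contexts are given by
\[
  a,b,s,t,u ::= x \mid \top \mid \lam xau \mid t\,u,
  \qquad
  \Gamma ::= \emptyset \mid \Gamma,x\le a,
\]
where the variables declared in a context are distinct. The
\emph{values} are $\top$ and the abstractions. Reduction $t\to t'$
contracts a redex $(\lam xau)\,s$ to $u[s/x]$ at any position,
including inside bounds.

Let $\lhd$ range over $\le$ (subtyping) and $\equiv$ (equivalence). We
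write $\Gamma\vdash s\lhd_{\mathsf{wf}}t$ for the conjunction of
$\Gamma\vdash s\wf$, $\Gamma\vdash t\wf$, and $\Gamma\vdash s\lhd t$.
Well-formedness is defined by
\begin{mathpar}
\inferrule{ }{\emptyset\wf}
\and
\inferrule{\Gamma\vdash a\wf}{\Gamma,x\le a\wf}
\and
\inferrule{\Gamma\wf \\ (x\le a)\in\Gamma}{\Gamma\vdash x\wf}
\and
\inferrule{\Gamma\wf}{\Gamma\vdash\top\wf}
\and
\inferrule{\Gamma,x\le a\vdash u\wf}{\Gamma\vdash\lam xau\wf}
\and
\inferrule{\Gamma\vdash t\lewf\lam xa\top \\ \Gamma\vdash u\lewf a}
          {\Gamma\vdash t\,u\wf}
\end{mathpar}
simultaneously with the following \emph{subtyping rules}.
\begin{mathpar}
\inferrule*[right=Refl]{t\text{ is a variable or }\top}{\Gamma\vdash t\equiv t}
\and
\inferrule*[right=Sym]{\Gamma\vdash t\equiv s}{\Gamma\vdash s\equiv t}
\and
\inferrule*[right=Eq]{\Gamma\vdash s\equiv t}{\Gamma\vdash s\le t}
\and
\inferrule*[right=Trans]
  {\Gamma\vdash s\lhd t \\ \Gamma\vdash t\lhd u \\ \Gamma\vdash t\wf}
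  {\Gamma\vdash s\lhd u}
\and
\inferrule*[right=Top]{ }{\Gamma\vdash t\le\top}
\and
\inferrule*[right=Var]{(x\le a)\in\Gamma}{\Gamma\vdash x\le a}
\and
\inferrule*[right=Fun]
  {\Gamma\vdash a\equiv a' \\ \Gamma,x\le a\vdash u\lhd u'}
  {\Gamma\vdash\lam xau\lhd\lam x{a'}{u'}}
\and
\inferrule*[right=App]
  {\Gamma\vdash t\lhd t' \\ \Gamma\vdash u\equiv u'}
  {\Gamma\vdash t\,u\lhd t'\,u'}
\and
\inferrule*[right=Beta]{ }{\Gamma\vdash(\lam xau)\,s\equiv u[s/x]}
\end{mathpar}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
The declarative system has the following properties.
\begin{enumerate}
\item \emph{Inversion.} Let $\Gamma\vdash v\lewf w$, where $v$ and $w$
  are values. Then either $w=\top$, or $v=\lam xau$ and
  $w=\lam x{a'}{u'}$, with $\Gamma\vdash a\eqwf a'$ and
  $\Gamma,x\le a\vdash u\lewf u'$.
\item \emph{Preservation.} If $\Gamma\vdash t\wf$ and $t\to t'$, then
  $\Gamma\vdash t\eqwf t'$. In particular, $\Gamma\vdash t\lewf a$
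  entails $\Gamma\vdash t'\lewf a$.
\item \emph{Progress.} No well-formed term has a subterm of the form
  $\top\,u$. If $\emptyset\vdash t\wf$, then $t$ is a value or reduces.
\end{enumerate}
\end{thm}

The first point says that subtyping between well-formed values always
has a derivation ending with \rn{Top} or \rn{Fun}. This is Hutchins's
transitivity elimination conjecture. The proof is completed
in~\S\ref{ss:proof}.

\section{Overview by example}\label{s:example}
Let $a$ be a closed, well-formed abstraction. Rules \rn{Fun} and
\rn{Var} give
\begin{equation}\label{eq:basic}
  \lam xax\ \le\ \lam xaa .
\end{equation}
For any $s$, each link in the chain
\[
  s\ \equiv\ (\lam xax)\,s\ \le\ (\lam xaa)\,s\ \equiv\ a
\]
is thus derivable. Only the last premise of \rn{Trans} stands in the
way of deriving $\top\le a$. We therefore need to know that the
argument of a well-formed redex is below the bound of its abstraction,
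which is itself a consequence of inversion.

We deal with this circularity by adding the missing premise to
\rn{Beta}. We prove inversion for the resulting \emph{checked} system,
and only afterwards show that the premise was redundant.

For the checked system, we wish to read $s\le t$ as ``$s$ simulates
$t$'', where $\top$ has no behaviour. However, the left-hand side
of~\eqref{eq:basic} simulates the right-hand side only on arguments
that simulate $a$. If we build this restriction into the definition of
simulation, then the relation being defined occurs negatively. If we
instead restrict to arguments that are provably below $a$, then the
definition is legitimate, but verifying~\eqref{eq:basic} requires the
very soundness theorem that we are trying to prove.

Our solution is to change evaluation. We add a construct $M\wedge N$,
which may behave as either $M$ or $N$, and let
\[
  (\lam xau)\,s \quad\text{evaluate as}\quad u[(s\wedge a)/x].
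\]
The left-hand side of~\eqref{eq:basic} now maps $s$ to $s\wedge a$,
which simulates $a$ whatever $s$ is. In exchange, \rn{Beta} is no longer
obvious: we must compare $u[(s\wedge a)/x]$ with $u[s/x]$. But its new
premise tells us, by induction, that $s$ simulates $a$. So $s\wedge a$
and $s$ simulate each other, and it remains to place them in the
context $u$. This is where Howe's method comes in.

Finally, we let the provable equivalence class of the bound of an
abstraction be observable. Since $\top$ has no result and an
abstraction has exactly one, inversion can be read off the first step
of a simulation.

\section{Checked subtyping}\label{s:checked}
\begin{defi}
The \emph{checked system} has the rules of~\S\ref{s:review}, with two
changes.
\begin{itemize}
\item Each subtyping rule with conclusion $\Gamma\vdash s\lhd t$ has
  the additional premises $\Gamma\vdash s\wf$ and $\Gamma\vdash t\wf$.
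\item Rule \rn{Beta} also has the premise $\Gamma\vdash s\le a$.
\end{itemize}
We write $\vc$ for its judgements. In $\Gamma\vc J$, we let $J$ range
over $t\wf$, $s\lhd t$, and the assertion that $\Gamma$ itself is
well-formed.
\end{defi}

Forgetting the additional premises shows that $\Gamma\vc t\wf$ entails
$\Gamma\vdash t\wf$, and that $\Gamma\vc s\lhd t$ entails
$\Gamma\vdash s\lhd_{\mathsf{wf}}t$. Until the end of~\S\ref{ss:sound},
``well-formed'' refers to the checked system.

\begin{lem}\label{lem:basic}
Any derivation of $\Gamma\vc J$ contains a derivation that $\Gamma$ is
well-formed, and the free variables of $J$ are declared in $\Gamma$.
The immediate subterms of a well-formed term are well-formed, in the
extended context for the body of an abstraction. If $\Gamma\vc t\wf$,
then $\Gamma\vc t\equiv t$.
\end{lem}
\begin{proof}
The first claim is by induction on derivations. The second follows,
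because the well-formedness rules are syntax-directed. The third is by
induction on $t$, using \rn{Refl}, \rn{Fun}, and \rn{App}.
\end{proof}

Thus $\equiv$ is an equivalence relation on the well-formed terms of a
given context, and is contained in the preorder $\le$. We use these
facts without mention.

\begin{lem}\label{lem:struct}
The following rules are admissible.
\begin{enumerate}
\item \emph{Weakening.} If $\Gamma,\Delta\vc J$ and $\Gamma\vc a\wf$,
  then $\Gamma,x\le a,\Delta\vc J$ for fresh $x$.
\item \emph{Narrowing.} If $\Gamma,x\le a,\Delta\vc J$ and
  $\Gamma\vc a'\le a$, then $\Gamma,x\le a',\Delta\vc J$.
\item \emph{Substitution.} If $\Gamma,x\le a,\Delta\vc J$ and
  $\Gamma\vc s\le a$, then $\Gamma,\Delta[s/x]\vc J[s/x]$.
\end{enumerate}
\end{lem}
\begin{proof}
Each is proved by induction on the derivation of $J$. For weakening,
every rule is simply applied again. The same holds for narrowing and
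substitution, except for the rules that mention $x$ itself. The rule
that declares $x$ is immediate. In the remaining ones, the induction
hypothesis and Lemma~\ref{lem:basic} show that the new context is
well-formed, so we may weaken the given subtyping judgement to it. For
narrowing, the judgement $x\le a$ then follows from $x\le a'\le a$. For
substitution, the judgements $x\wf$, $x\equiv x$, and $x\le a$ become
$s\wf$, $s\equiv s$, and $s\le a$, which all follow from the weakened
hypothesis.
\end{proof}

\begin{lem}\label{lem:cong}\leavevmode
\begin{enumerate}
\item If $\Gamma\vc a\equiv a'$ and $\Gamma,x\le a\vc u\equiv u'$, then
  $\Gamma\vc\lam xau\equiv\lam x{a'}{u'}$.
\item If $\Gamma\vc t\,u\wf$, $\Gamma\vc t\equiv t'$, and
  $\Gamma\vc u\equiv u'$, then $\Gamma\vc t\,u\equiv t'\,u'$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to check that both sides are well-formed, and to apply
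\rn{Fun} or \rn{App}. In~(i), $u$ and $u'$ are well-formed under
$x\le a$, hence $u'$ is so under $x\le a'$ by narrowing. In~(ii), there
is some $a$ such that $t'\le t\le\lam xa\top$ and $u'\le u\le a$.
\end{proof}

\begin{lem}[Replacement]\label{lem:repl}
Let $\simeq$ be the context closure of
$\{(s,s')\mid\Gamma\vc s\equiv s'\}$. If $t\simeq t'$ and
$\Gamma,\Delta\vc t\wf$, then $\Gamma,\Delta\vc t\equiv t'$.
\end{lem}
\begin{proof}
By induction on $t\simeq t'$, for all $\Delta$. For a generating pair,
use weakening. For a variable or $\top$, use \rn{Refl}. For an
abstraction or an application, use Lemmas~\ref{lem:basic}
and~\ref{lem:cong}.
\end{proof}

\section{Applicative similarity with remembered bounds}\label{s:howe}
Throughout this section, we fix a well-formed context $\Gamma_0$. Its
variables are treated as constants: they are never bound or substituted.

\subsection{Programs and evaluation}
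\begin{defi}
\emph{Programs} are given by
\[
  A,M,N,U ::= x\mid\top\mid\lam xAU\mid M\,N\mid M\wedge N .
\]
A program is \emph{closed} when its free variables are declared in
$\Gamma_0$. Its \emph{erasure} $|M|$ is the term obtained by setting
$|M\wedge N|=|M|$ and commuting with the other constructs.
\end{defi}

Every term is a program, and $|U[N/x]|=|U|[|N|/x]$.

\begin{defi}
The \emph{class} of a closed program $M$ is the set
\[
  \cls M=\{b\mid\Gamma_0\vc|M|\equiv b\},
\]
which is empty when $|M|$ is ill-formed. For closed $N$ and $A$, we say
that $N$ \emph{fits} $A$ when $\Gamma_0\vc|N|\le|A|$.
\end{defi}

Whether $N$ fits $A$ depends only on $\cls N$ and $\cls A$. Indeed, it
holds exactly when some element of $\cls N$ is below some element of
$\cls A$.

\begin{nota}
The letters $V$ and $W$ denote closed abstractions. For $V=\lam xAU$
and closed $N$, we write $\partial V=A$ and
$V\bullet N=U[(N\wedge A)/x]$.
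\end{nota}

\begin{defi}
\emph{Evaluation} of closed programs is defined inductively by
\begin{mathpar}
\inferrule{ }{V\Downarrow V}
\and
\inferrule{(x\le a)\in\Gamma_0 \\ a\Downarrow V}{x\Downarrow V}
\and
\inferrule{M\Downarrow V}{M\wedge N\Downarrow V}
\and
\inferrule{N\Downarrow V}{M\wedge N\Downarrow V}
\and
\inferrule{M\Downarrow V \\ N\text{ fits }\partial V \\ V\bullet N\Downarrow W}
          {M\,N\Downarrow W}
\end{mathpar}
When $M\Downarrow V$, we call $V$ a \emph{result} of $M$.
\end{defi}

In particular, $\top$ has no result. The side condition in the last
rule refers only to the checked system, which has already been defined,
so there is no circularity.

\subsection{Similarity}
\begin{defi}
A relation $R$ on closed programs is a \emph{simulation} when
$M\mathrel RM'$ and $M\Downarrow V$ entail that there is a result $V'$
of $M'$ such that
\[
  \cls{\partial V}=\cls{\partial V'}
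  \qquad\text{and}\qquad
  V\bullet N\mathrel RV'\bullet N
  \quad\text{for all $N$ that fit $\partial V$.}
\]
\emph{Similarity}, written $\preceq$, is the largest simulation.
\end{defi}

The identity is a simulation, and simulations are closed under unions
and composition. So $\preceq$ exists and is a preorder. As it is a
greatest fixed point, $M\preceq M'$ holds as soon as the above clause
holds for $M$ and $M'$ with $R={\preceq}$.

\begin{lem}\label{lem:sim}
For closed programs, the following hold.
\begin{enumerate}
\item If every result of $M$ is a result of $M'$, then $M\preceq M'$.
\item $M\wedge N$ is a least upper bound of $M$ and $N$ for $\preceq$.
\item If $N$ fits $\partial V$, then $V\,N\preceq V\bullet N\preceq V\,N$.
\item If $M\preceq M'$, then $M\,N\preceq M'\,N$.
\end{enumerate}
\end{lem}
\begin{proof}
For~(i), match each result with itself. Point~(ii) holds because the
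results of $M\wedge N$ are those of $M$ together with those of $N$. In
(iii), both programs have the same results.

For~(iv), let $M\,N\Downarrow W$. Then $M\Downarrow V$, where $N$ fits
$\partial V$ and $V\bullet N\Downarrow W$. There is a result $V'$ of
$M'$ with $\cls{\partial V'}=\cls{\partial V}$ and
$V\bullet N\preceq V'\bullet N$. So some result $W'$ of $V'\bullet N$
matches $W$. Since $N$ fits $\partial V'$, we have
$M'\,N\Downarrow W'$.
\end{proof}

\subsection{Howe closure}
Evaluation inspects the classes of arguments and bounds. To replace a
subprogram at an arbitrary position, we must therefore preserve its
class as well as its behaviour.

\begin{defi}
For closed programs, let $N\sqsubseteq N'$ mean that $N\preceq N'$ and
$\Gamma_0\vc|N|\equiv|N'|$. Let $\ctx$ be the context closure of
$\sqsubseteq$, a relation on possibly open programs. The \emph{Howe
closure} $H$ is the relation ${\ctx}\,;{\preceq}$ on closed programs.
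\end{defi}

\begin{rem}
The usual Howe closure allows composition with $\preceq$ at every node.
Here we compose with it only once, at the root, because $\preceq$ does
not preserve classes.
\end{rem}

The relation $\ctx$ is reflexive. It is also closed under heterogeneous
substitution, and preserves classes:

\begin{lem}\label{lem:ctx}
Let $N\ctx N'$ be closed programs.
\begin{enumerate}
\item If $U\ctx U'$, then $U[N/x]\ctx U'[N'/x]$.
\item We have $\cls N=\cls{N'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Point~(i) is by induction on $U\ctx U'$. The generating pairs are
closed, hence unaffected by substitution. For~(ii), an induction on
$\ctx$ gives $|N|\simeq|N'|$, where $\simeq$ is the symmetric relation
of Lemma~\ref{lem:repl} for $\Gamma_0$. By that lemma, if either
erasure is well-formed, then the two are provably equivalent. Otherwise
both classes are empty.
\end{proof}

\begin{nota}
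For $V=\lam xAU$ and $V'=\lam x{A'}{U'}$, write $V\lessdot V'$ when
$A\ctx A'$ and $U\ctx U'$.
\end{nota}

By Lemma~\ref{lem:ctx}, if $V\lessdot V'$ and $N\ctx N'$ are closed,
then
\begin{equation}\label{eq:dot}
  \cls{\partial V}=\cls{\partial V'}
  \qquad\text{and}\qquad
  V\bullet N\ctx V'\bullet N' .
\end{equation}

\begin{lem}[Key lemma]\label{lem:key}
If $M\ctx M'$ are closed and $M\Downarrow W$, then there is $W'$ such
that $W\lessdot W'\preceq M'$.
\end{lem}
\begin{proof}
We proceed by induction on the derivation of $M\Downarrow W$. If
$M\sqsubseteq M'$ or $M=M'$, we take $W'=W$, since
$W\preceq M\preceq M'$ by Lemma~\ref{lem:sim}(i). Otherwise, $M$ and
$M'$ are built by the same constructor from $\ctx$-related components.
\begin{itemize}
\item If $M$ is an abstraction, then $W=M$, and we take $W'=M'$.
\item If $M=M_1\wedge M_2$ and $M'=M_1'\wedge M_2'$, then
  $M_i\Downarrow W$ for some $i$. By induction hypothesis, we get
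  $W\lessdot W'\preceq M_i'\preceq M'$.
\item If $M=M_1\,N$ and $M'=M_1'\,N'$, then $M_1\Downarrow V$, where
  $N$ fits $\partial V$ and $V\bullet N\Downarrow W$. The induction
  hypothesis for the first premise gives
  $V\lessdot V'\preceq M_1'$. By Lemma~\ref{lem:ctx}(ii)
  and~\eqref{eq:dot}, $N'$ fits $\partial V'$ and
  $V\bullet N\ctx V'\bullet N'$. The induction hypothesis for the last
  premise then gives $W\lessdot W'\preceq V'\bullet N'$. Finally, by
  Lemma~\ref{lem:sim}(iii) and~(iv),
  \[
    V'\bullet N'\preceq V'\,N'\preceq M_1'\,N'=M'. \qedhere
  \]
\end{itemize}
\end{proof}

\begin{thm}\label{thm:howe}
The Howe closure is a simulation. Consequently, if $N\sqsubseteq N'$
and $U[N/x]$ is closed, then $U[N/x]\preceq U[N'/x]$.
\end{thm}
\begin{proof}
Let $M\ctx M'\preceq M''$ and $M\Downarrow V$. By the key lemma,
$V\lessdot V'\preceq M''$ for some $V'$. Since $V'\Downarrow V'$, there
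is a result $V''$ of $M''$ that matches $V'$. By~\eqref{eq:dot}, the
bounds of $V$, $V'$, and $V''$ have the same class, and for all $N$
that fit $\partial V$ we have
\[
  V\bullet N\ \ctx\ V'\bullet N\ \preceq\ V''\bullet N .
\]
So $H$ is a simulation, and $H\subseteq{\preceq}$. As $\preceq$ is
reflexive, $H$ contains $\ctx$ on closed programs, and the last claim
follows from Lemma~\ref{lem:ctx}(i).
\end{proof}

\section{Type safety}\label{s:safety}

\subsection{Soundness of checked subtyping}\label{ss:sound}
We keep the context $\Gamma_0$ fixed.

\begin{defi}
Let $\Gamma_0,\Delta$ be well-formed. A \emph{valuation} of $\Delta$ is
a substitution $\gamma$ of closed programs for the variables of
$\Delta$ such that, for each $(x\le a)\in\Delta$,
\[
  \gamma(x)\text{ fits }a\gamma
  \qquad\text{and}\qquad
  a\gamma\preceq\gamma(x).
\]
\end{defi}

The first condition allows us to substitute the erasures
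$|\gamma(x)|$ from left to right, by Lemma~\ref{lem:struct}(iii). Thus,
for any valuation $\gamma$,
\begin{equation}\label{eq:inst}
  \Gamma_0,\Delta\vc s\lhd t
  \qquad\text{entails}\qquad
  \Gamma_0\vc|s\gamma|\lhd|t\gamma| .
\end{equation}

\begin{prop}\label{prop:sound}
Let $\gamma$ be a valuation of $\Delta$. If $\Gamma_0,\Delta\vc s\le t$,
then $t\gamma\preceq s\gamma$. If $\Gamma_0,\Delta\vc s\equiv t$, then
$t\gamma\preceq s\gamma$ and $s\gamma\preceq t\gamma$.
\end{prop}
\begin{proof}
We proceed by induction on the derivation, for all $\Delta$ and
$\gamma$. Rules \rn{Refl}, \rn{Sym}, \rn{Eq}, and \rn{Trans} hold
because $\preceq$ is a preorder. Rule \rn{Top} holds because $\top$ has
no result. For \rn{Var}, if $x$ is declared in $\Delta$, we use the
definition of valuations. If it is declared in $\Gamma_0$, then it has
the same results as its bound.

\emph{Rule \rn{App}.} The premises are $t\lhd t'$ and $u\equiv u'$. By
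induction hypothesis and~\eqref{eq:inst}, we have
$t'\gamma\preceq t\gamma$ and $u'\gamma\sqsubseteq u\gamma$. By
Theorem~\ref{thm:howe} and Lemma~\ref{lem:sim}(iv),
\[
  (t'\gamma)(u'\gamma)\preceq(t'\gamma)(u\gamma)\preceq(t\gamma)(u\gamma).
\]
When $\lhd$ is $\equiv$, the converse is obtained in the same way.

\emph{Rule \rn{Fun}.} Let $V=(\lam xau)\gamma$ and
$V'=(\lam x{a'}{u'})\gamma$. Each is its own unique result, and
$\cls{a\gamma}=\cls{a'\gamma}$ by~\eqref{eq:inst}. Let $N$ fit
$a\gamma$, and extend $\gamma$ to $\gamma'$ by
$\gamma'(x)=N\wedge a\gamma$. This program has the same erasure as $N$
and simulates $a\gamma$, so $\gamma'$ is a valuation of
$\Delta,x\le a$.

By induction hypothesis, $a\gamma$ and $a'\gamma$ simulate each other.
By Lemma~\ref{lem:sim}(ii), so do $N\wedge a\gamma$ and
$N\wedge a'\gamma$. These two programs have the same well-formed
erasure $|N|$, so they are related by $\sqsubseteq$ in both directions.
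Theorem~\ref{thm:howe} and the induction hypothesis for the second
premise now give
\[
  V'\bullet N=u'\gamma[(N\wedge a'\gamma)/x]
  \ \preceq\ u'\gamma'\ \preceq\ u\gamma'=V\bullet N .
\]
Hence $V'\preceq V$. When $\lhd$ is $\equiv$, both inequalities also
hold in the other direction, so $V\preceq V'$.

\emph{Rule \rn{Beta}.} Let $V=(\lam xau)\gamma$ and $N=s\gamma$. The
additional premise is $s\le a$. It shows that $N$ fits $a\gamma$,
by~\eqref{eq:inst}, and that $a\gamma\preceq N$, by induction
hypothesis. By Lemma~\ref{lem:sim}(iii), $V\,N$ and
$u\gamma[(N\wedge a\gamma)/x]$ simulate each other. By
Lemma~\ref{lem:sim}(ii), we have
$N\wedge a\gamma\sqsubseteq N\sqsubseteq N\wedge a\gamma$. So by
Theorem~\ref{thm:howe}, $u\gamma[(N\wedge a\gamma)/x]$ and
$u\gamma[N/x]=(u[s/x])\gamma$ simulate each other too.
\end{proof}

\begin{cor}\label{cor:inv}
Let $\Gamma$ be any context.
\begin{enumerate}
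\item The judgement $\Gamma\vc\top\le\lam xau$ is never derivable.
\item If $\Gamma\vc\lam xau\le\lam x{a'}{u'}$, then $\Gamma\vc a\equiv a'$.
\item If $\Gamma\vc(\lam xau)\,s\wf$, then $\Gamma\vc s\le a$.
\end{enumerate}
\end{cor}
\begin{proof}
In each case the judgement implies that $\Gamma$ is well-formed, so we
may apply Proposition~\ref{prop:sound} with $\Gamma_0=\Gamma$ and
$\Delta$ empty. Point~(i) holds because an abstraction has a result and
$\top$ has none. In~(ii), we get $\cls{a'}=\cls a$, and $a'$ belongs to
$\cls{a'}$ because it is well-formed. In~(iii), there is $a'$ with
$\lam xau\le\lam x{a'}\top$ and $s\le a'$, so we conclude by~(ii).
\end{proof}

\subsection{Back to the declarative system}
We may now show that the additional premises were redundant.

\begin{prop}\label{prop:same}
The declarative and checked systems have the same well-formed contexts
and terms. Furthermore, $\Gamma\vdash s\lhd_{\mathsf{wf}}t$ holds if
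and only if $\Gamma\vc s\lhd t$.
\end{prop}
\begin{proof}
One direction was observed in~\S\ref{s:checked}. For the other, we
prove the following by simultaneous induction on declarative
derivations.
\begin{enumerate}[label=(\alph*)]
\item Every declarative well-formedness judgement holds in the checked
  system.
\item If $\Gamma\vdash s\lhd t$, $\Gamma\vc s\wf$, and
  $\Gamma\vc t\wf$, then $\Gamma\vc s\lhd t$.
\end{enumerate}
For~(a), only the rule for application has subtyping premises. They
come with the well-formedness of both sides, so the induction
hypotheses~(a) and~(b) apply in turn.

For~(b), the rules \rn{Refl}, \rn{Sym}, \rn{Eq}, \rn{Top}, and \rn{Var}
are immediate. For \rn{Trans}, the middle term is well-formed in the
checked system by~(a). For \rn{App}, the immediate subterms of both
sides are well-formed by Lemma~\ref{lem:basic}, so~(b) applies to both
premises. For \rn{Fun}, we first get $\Gamma\vc a\equiv a'$ in the same
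way. By narrowing, $u'$ is then well-formed under $x\le a$, so~(b)
applies to the second premise. For \rn{Beta}, the missing premise is
given by Corollary~\ref{cor:inv}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
By Proposition~\ref{prop:same}, we may work in the checked system.

\emph{Inversion.} Assume $w=\lam x{a'}{u'}$. By
Corollary~\ref{cor:inv}, $v$ is an abstraction $\lam xau$, and
$\Gamma\vc a\equiv a'$. By weakening, we may move to the context
$\Gamma,x\le a$, in which $u$ is well-formed, as is $u'$ by narrowing.
There we have $v\le\lam ya\top$ and $w\le\lam y{a'}\top$ by \rn{Fun}
and \rn{Top}, and also $x\le a\equiv a'$. So $v\,x$ and $w\,x$ are
well-formed. Rules \rn{Beta} and \rn{App} then give
$u\equiv v\,x\le w\,x\equiv u'$.

\emph{Preservation.} We proceed by induction on the position of the
contracted redex. If $t=(\lam xau)\,s$ is that redex, then
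$\Gamma\vc s\le a$ by Corollary~\ref{cor:inv}(iii). So $u[s/x]$ is
well-formed by substitution, and \rn{Beta} applies. Otherwise, the step
takes place in an immediate subterm of $t$, which is well-formed by
Lemma~\ref{lem:basic}. We conclude by the induction hypothesis and
Lemma~\ref{lem:cong}.

\emph{Progress.} Every subterm of a well-formed term is well-formed in
some context, and $\top\,u$ never is, by Corollary~\ref{cor:inv}(i). A
term without free variables has the form $v\,u_1\cdots u_n$ for some
value $v$. If it is well-formed and $n>0$, then $v$ is therefore an
abstraction, and the term reduces. \qed

\section{The commutation conjecture}\label{s:comm}

\subsection{Algorithmic subtyping}
Hutchins's algorithmic system makes no reference to well-formedness:
terms and contexts need only be well-scoped. It consists of the
following relations, indexed by a context $\Gamma$ and defined by
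simultaneous induction.
\begin{itemize}
\item An \emph{equivalence step} $\toe$ either contracts
  $(\lam xau)\,s$ to $u[s/x]$, provided that $s\leA^*a$, or contracts
  $\top\,s$ to $\top$. It may take place at any position.
\item A \emph{subtyping step} $\tos$ is either an equivalence step or a
  \emph{promotion}. A promotion replaces a subterm by $\top$, or a
  variable by its bound. It must take place on the \emph{spine}, that
  is, at a position reached by entering only bodies of abstractions and
  left-hand sides of applications.
\item We have $s\leA t$ when $s\tos^*w$ and $t\toe^*w$ for some $w$.
  The relation $\leA^*$ is the transitive closure of $\leA$.
\end{itemize}
In both kinds of step, the context is extended with $x\le a$ on
entering the body of $\lam xau$. The two kinds of step \emph{commute}
when $t\toe^*s$ and $t\tos^*r$ always entail $s\leA r$.

\begin{thm}\label{thm:counter}
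In the context $p\le\top$, there are terms $t$, $s$, and $r$ such that
$t\toe^*s$ and $t\tos^*r$, but not $s\leA r$. Hence the two kinds of
step do not commute. Since $s\leA t\leA r$, algorithmic subtyping is
not transitive.
\end{thm}

\subsection{The counterexample}
We write $\lambda x.u$ for $\lam x\top u$. Such an abstraction may be
contracted with any argument. Let $I=\lambda i.i$ and
\[
  D=\lambda d.\lambda z.\lambda m.\,
     \bigl(\lam y{(d\,d\,z\,m)}{d\,d\,z\,m}\bigr)(z\,z\,I).
\]
For any term $u$, let
\begin{align*}
  c[u]&=D\,D\,u\,p, &
  q[u]&=(\lam y{c[u]}y)(u\,u\,I), &
  r[u]&=(\lam y{c[u]}{c[u]})(u\,u\,I).
\end{align*}
Then $c[u]\toe^*r[u]$ in three steps, and $q[u]\tos r[u]$ by promoting
$y$. Finally, let
\[
  B=\lambda e.\,\lam z{(e\,e)}{\lambda k.\,k\,q[z]},
  \qquad b=B\,B,
  \qquad \omega=\lam zb{\lambda k.\,k\,(z\,z\,I)} .
\]

\begin{lem}\label{lem:run}
In any context extending $p\le\top$, if $u\leA b$, then
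$b\,u\,I\tos^*r[u]$.
\end{lem}
\begin{proof}
We have $b\toe\lam zb{\lambda k.\,k\,q[z]}$. The hypothesis allows us
to contract this abstraction with $u$, so
\[
  b\,u\,I\toe^*(\lambda k.\,k\,q[u])\,I\toe I\,q[u]\toe q[u]\tos r[u].
  \qedhere
\]
\end{proof}

\begin{lem}\label{lem:bomega}
In the context $p\le\top$, we have $b\toe^*\omega$, hence $\omega\leA b$.
\end{lem}
\begin{proof}
Consider the context $p\le\top,\ z\le b,\ k\le\top$. There we have
$z\leA b$, so by Lemma~\ref{lem:run},
\[
  z\,z\,I\tos b\,z\,I\tos^*r[z].
\]
Since also $c[z]\toe^*r[z]$, we get $z\,z\,I\leA c[z]$. This is the
premise needed for the step $q[z]\toe z\,z\,I$. Therefore
$b\toe\lam zb{\lambda k.\,k\,q[z]}\toe\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $t=b\,\omega\,I$, $s=\omega\,\omega\,I$, and $r=r[\omega]$. The two
lemmas give $t\toe^*s$ and $t\tos^*r$. Assume, for a contradiction,
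that $s\tos^*w$ and $r\toe^*w$.

Let us first describe the reducts of $s$. Let $\mathcal O$ be the set of
terms $\lam z{b'}{\lambda k.\,k\,(z\,z\,I)}$, where $b'$ is any term
with no free variable other than $p$. Define sets $\mathcal S$ and
$\mathcal T$ by the grammars
\[
  \mathcal S::=\mathcal O\,\mathcal O\,I\mid(\lambda k.\,k\,\mathcal S)\,I\mid I\,\mathcal S,
  \qquad
  \mathcal T::=\top\mid\mathcal T\,u\mid\lam xa{\mathcal T},
\]
where $a$ and $u$ are arbitrary. Thus $\mathcal T$ consists of the terms
whose spine ends with $\top$. It is closed under substitution and under
subtyping steps.

The set $\mathcal S$ is closed under equivalence steps. Indeed, such a
step takes place inside some bound $b'$, or inside a smaller element of
$\mathcal S$, or else is one of
\[
  \omega_1\,\omega_2\,I\toe(\lambda k.\,k\,(\omega_2\,\omega_2\,I))\,I,
  \qquad
  (\lambda k.\,k\,s')\,I\toe I\,s',
  \qquad
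  I\,s'\toe s',
\]
with $\omega_1,\omega_2\in\mathcal O$ and $s'\in\mathcal S$. The spine
of an element of $\mathcal S$ ends with $k$ or $i$, whose bound is
$\top$. So any promotion from $\mathcal S$ lands in $\mathcal T$. Since
$s\in\mathcal S$, we obtain $w\in\mathcal S\cup\mathcal T$.

Now let $u^\circ$ be obtained from $u$ by deleting all bounds. This
operation commutes with substitution. If $u^\circ$ does not contain
$\top$, then an equivalence step from $u$ either leaves $u^\circ$
unchanged or induces a $\beta$-step from it. As $r^\circ$ does not
contain $\top$, it follows that $w^\circ$ is a $\beta$-reduct of
$r^\circ$ and does not contain $\top$. Hence $w\notin\mathcal T$.

On the other hand, $r^\circ$ $\beta$-reduces to the $\lambda I$-term
\[
  D'\,D'\,\omega^\circ\,p,
  \qquad\text{where } D'=\lambda d.\lambda z.\lambda m.\,d\,d\,z\,m .
\]
By the Church--Rosser theorem, this term and $w^\circ$ have a common
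reduct, in which $p$ must be free. So $p$ is free in $w^\circ$. But
$u^\circ$ has no free variable when $u\in\mathcal S$. Hence
$w\notin\mathcal S$, a contradiction.
\end{proof}

\begin{rem}
All premises of contractions used in Lemmas~\ref{lem:run}
and~\ref{lem:bomega} are instances of $\leA$ itself. The theorem thus
remains true if $\leA^*$ is replaced with $\leA$ in the definition of
equivalence steps.
\end{rem}

\begin{rem}
In $\omega\,\omega\,I$, an occurrence of $z$ can reach the end of the
spine only after $z$ has been replaced with $\omega$. By then its bound
$b$ is lost, so it cannot be promoted. Evaluation in~\S\ref{s:howe}
substitutes $\omega\wedge b$ instead, which keeps this information.
\end{rem}

\subsection{What remains true}
The consequence of commutation that matters for safety does hold, even
for ill-formed terms.

\begin{prop}\label{prop:alginv}
In any well-scoped context, $\top\leA^*\lam xau$ never holds, and
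$\lam xau\leA^*\lam x{a'}{u'}$ entails $a\leftrightarrow_\equiv^*a'$.
\end{prop}
\begin{proof}
We repeat \S\ref{s:howe} and~\S\ref{ss:sound} with
$\leftrightarrow_\equiv^*$ in place of $\equiv$ and $\leA^*$ in place of
$\le$, regarding all well-scoped terms as well-formed. The former
relation is an equivalence contained in the latter, which is a
preorder. Beyond this, the development up to~\eqref{eq:inst} uses only
replacement and substitution.

Both kinds of step are stable under weakening, by simultaneous
induction. This gives replacement, because equivalence steps may take
place at any position. For substitution, let $s\leA^*a$, and consider
steps in a context that declares $x\le a$. By simultaneous induction,
substituting $s$ for $x$ turns an equivalence step into an equivalence
step, and a subtyping step into an instance of $\leA^*$. The only case
that does not reuse the same clause is the promotion of $x$ to $a$.
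There we use $s\leA^*a$, which may be weakened and placed at any
position on a spine.

Finally, we prove Proposition~\ref{prop:sound} by induction on the
generation of the algorithmic relations. A contraction of a
$\beta$-redex is an instance of checked \rn{Beta}, and a promotion is
an instance of \rn{Top} or \rn{Var}. A step inside a subterm is an
instance of \rn{Fun} or \rn{App} whose other premise is reflexive.
These cases are unchanged, as are the closure under symmetry and
transitivity. The remaining step $\top\,s\toe\top$ is sound because
neither side has a result. We conclude as in Corollary~\ref{cor:inv}.
\end{proof}

\section{Conclusion}\label{s:conclu}
We have proved that Hutchins's pure subtype system is type safe, by
interpreting subtyping as applicative similarity and using Howe's
method to validate $\beta$-conversion. We have also shown that the
commutation property from which safety was expected to follow is false
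on arbitrary terms.

Two questions are left open. The first is whether commutation holds
when all terms involved are well-formed. Our counterexample applies
variables bounded by $\top$, so it does not decide this. The second is
whether safety persists when \rn{Fun} compares bounds contravariantly.
Our proof of Proposition~\ref{prop:sound} does not cover this variant,
because $N\wedge a\gamma$ and $N\wedge a'\gamma$ need no longer
simulate each other.

\end{document}
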